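\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Time slicing for non-smooth potentials]{A short proof of the convergence of time slicing approximations for non-smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Nicola proved that the time slicing approximations of Feynman path integrals along piecewise classical paths converge in the operator norm of $L^2(\rd)$, uniformly in the Planck constant, when the Hessian of the potential is bounded in the uniformly local Sobolev space $H^{d+1}_{ul}(\rd)$. We give a short, self-contained proof. The parametrix and the propagator are both compared with one superposition of Gaussians, and both errors are controlled by one consequence of Plancherel's theorem. The argument also works with $H^d_{ul}$ in place of $H^{d+1}_{ul}$, and in dimension one it needs only a bounded second derivative.
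\end{abstract}

\maketitle

\section{Introduction}

Let $U(t,s)$ be the propagator of the Schr\"odinger equation
\begin{equation}\label{schr}
i\hbar\partial_t u=H(t)u,\qquad H(t)=-\tfrac12\hbar^2\Delta+V(t,x),
\end{equation}
with $x\in\rd$, $0<\hbar\le1$ and $V$ real. Feynman \cite{feynman} proposed to write $U(t,s)$ as an integral over paths, and Fujiwara \cite{fujiwara1,fujiwara2} gave the following meaning to that integral. For small $t-s>0$ let $\gamma$ solve $\ddot\gamma=-\nabla V(\tau,\gamma)$ with $\gamma(s)=y$, $\gamma(t)=x$, and set
\begin{gather*}
S(t,s,x,y)=\int_s^t\big(\tfrac12|\dot\gamma(\tau)|^2-V(\tau,\gamma(\tau))\big)\,d\tau,\\
E^{(0)}(t,s)f(x)=\big(2\pi i\hbar(t-s)\big)^{-d/2}\int_{\rd}e^{iS(t,s,x,y)/\hbar}f(y)\,dy .
\end{gather*}
A subdivision $\Omega:s=t_0<\dots<t_L=t$, of mesh $\omega(\Omega)=\max_j(t_j-t_{j-1})$, then gives the approximate path integral
\[
E^{(0)}(\Omega,t,s)=E^{(0)}(t_L,t_{L-1})\cdots E^{(0)}(t_1,t_0).
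\]
Fujiwara proved that it tends to $U(t,s)$ in norm if all the space derivatives of $V$ of order at least two are bounded. Nicola \cite{nicola} obtained the same rate of convergence under a much weaker hypothesis. It involves the Kato--Sobolev spaces $H^\kappa_{ul}(\rd)$, normed by $\sup_B\|f\|_{H^\kappa(B)}$, where $B$ runs over the balls of radius $1$.

\medskip
\noindent{\bf Assumption (A)} {\it The potential $V\in L^1_{loc}(\R\times\rd)$ is real, $V(t,\cdot)$ is of class $C^2$ for almost every $t$, and $D_x^2V\in L^\infty(\R;H^{d+1}_{ul}(\rd))$.}

\begin{theorem}[{\cite[Theorem 1.1]{nicola}}]\label{main}
Under Assumption {\rm(A)} there is $\delta>0$ with the following properties. If $0<t-s\le\delta$, the path $\gamma$ exists and is unique, and $E^{(0)}(t,s)$ extends from $\cS(\rd)$ to a bounded operator on $L^2(\rd)$. Moreover, given $T>0$, there is a constant $C(T)$ such that
\[
\|E^{(0)}(\Omega,t,s)-U(t,s)\|_{L^2\to L^2}\le C(T)\,\omega(\Omega)(t-s)
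\]
whenever $0<t-s\le T$, $\omega(\Omega)\le\delta$ and $0<\hbar\le1$.
\end{theorem}

The proof in \cite{nicola} applies $i\hbar\partial_t-H(t)$ to $E^{(0)}(t,s)$. By the Hamilton--Jacobi equation the result is an oscillatory integral operator whose amplitude contains $\Delta_xS$, and this is estimated by a theorem of Boulkhemair \cite{boulk}. The required regularity of $S$ comes from a study of the Hamiltonian flow, based on Gagliardo--Nirenberg inequalities and on composition and inversion theorems for Sobolev maps. The limit of $E^{(0)}(t,s)$ as $t\to s$ and the existence of $U(t,s)$ are deduced from Fujiwara's smooth theory.

In this note we prove Theorem \ref{main} without any of these tools. A dilation turns a time step of length $\tau$ into a step of length $1$, with $\hbar=1$ and a Hessian of size $O(\tau^2)$. To each pair of end points $(x,y)$ we attach a freely spreading Gaussian, carried along the classical path from $y$ to $x$. A superposition of these packets solves the equation up to a Taylor remainder of the potential. By an exact identity, at the final time it also agrees with $E^{(0)}$ up to a Taylor remainder of the action and a Jacobian close to $1$. One inequality, Proposition \ref{phase}, bounds both errors.

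Since $E^{(0)}$ is never differentiated, we need $d+1$ derivatives of the action instead of $d+3$. As a result we prove Theorem \ref{main} under the weaker Assumption (B) of Section 2. This covers $D^2_xV\in L^\infty(\R;H^d_{ul})$ and, for $d=1$, all the potentials with $\partial_x^2V\in L^\infty(\R^2)$. We do not consider the higher order parametrices of \cite[Section 5]{nicola}.

Several of our ingredients are known. Wave packet parametrices go back to C\'ordoba and Fefferman \cite{cf}; for rough symbols see \cite{cnr,mmt}. Freely evolving windows were used by Kato, Kobayashi and Ito \cite{kki}, and K.~Kato \cite{kkato} proves the norm convergence of products of the resulting parametrices. The closest work is that of Takizawa \cite{takizawa}. For $\hbar=1$ and $C^2$ potentials with bounded Hessian, he shows that such a parametrix is within $O(t^2)$ of the propagator, and that its kernel is $(2\pi it)^{-d/2}e^{iS}a_0$ with $\|a_0-1\|_{L^\infty}=O(t)$. The normalization \eqref{one} below occurs in his computation. However, a uniform bound on $a_0-1$ gives no bound in operator norm. Our step is to go in the opposite direction and expand $E^{(0)}$ itself in wave packets, which does give such a bound. Proposition \ref{phase} is a variant of the method of Cordes \cite{cordes}, T.~Kato \cite{tkato} and Hwang \cite{hwang} for the Calder\'on--Vaillancourt theorem, and is in the spirit of \cite{boulk}. The dilation appears in \cite{nt}. The treatment of the boundary value problem by its Green function and the final product estimate are classical.

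Section 2 contains the estimate for Taylor remainders, the basic inequality and, for completeness, the construction of the propagator. Section 3 deals with the classical paths. In Section 4 we estimate one time step and deduce Theorem \ref{main}.

\section{Preliminary results}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$, and we set $\la f,h\ra=\int f\bar h$ and $\la x\ra=(1+|x|^2)^{1/2}$. The array of the space derivatives of order $k$ of $F$ is $D^kF$, and $|D^kF|$ is its Euclidean norm. Constants $C$ depend only on $d$. We fix an even function $\rho\ge0$ in $C_c^\infty(\rd)$, supported in the unit ball and with integral $1$, and put $\rho_n(x)=n^d\rho(nx)$.

\subsection{Uniformly local norms}
For a function $F$ on $\rd$ or on $\rdd$ let $\|F\|_{ul}=\sup_B\|F\|_{L^2(B)}$. In both cases we define
\[
\|F\|_{(j)}=\begin{cases}\|F\|_{L^\infty}&\text{if } j<d/2,\\ \|F\|_{ul}&\text{if } j\ge d/2,\end{cases}
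\qquad\quad [F]=\max_{0\le j\le d-1}\|D^{j+2}F\|_{(j)}.
\]
These norms have two useful properties. First,
\begin{equation}\label{prod}
\|F_1\cdots F_m\|_{(j)}\le C\prod_{i=1}^m\|F_i\|_{(j_i)}\qquad\text{if } j_1+\dots+j_m\le j\le d-1,
\end{equation}
because at most one of the $j_i$ is $\ge d/2$, and none is if $j<d/2$. Second, on $\rd$ we have $\|F(r\,\cdot)\|_{ul}\le r^{-d/2}\|F\|_{ul}$ for $0<r\le1$. Hence $r^j\|F(r\,\cdot)\|_{(j)}\le\|F\|_{(j)}$, and so
\begin{equation}\label{dil}
[r^{-2}F(r\,\cdot)]\le[F],\qquad 0<r\le1 .
\end{equation}

From now on we work under the following hypothesis, in which derivatives are distributional.

\medskip
\noindent{\bf Assumption (B)} {\it The potential $V\in L^1_{loc}(\R\times\rd)$ is real and, for some constant $K$ and almost every $t$, we have $V(t,\cdot)\in C^1(\rd)$ and $[V(t,\cdot)]\le K$.}

\medskip
Assumption (A) implies Assumption (B), even with $H^d_{ul}$ in place of $H^{d+1}_{ul}$, since $H^{d-j}(B)\subset L^\infty(B)$ for $j<d/2$. Under (B), $V(t,\cdot)$ differs from its affine Taylor polynomial at $0$ by at most $K|x|^2$. The coefficients of that polynomial are therefore locally integrable in $t$, and for some $\mu\in L^1_{loc}(\R)$ we have
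\begin{equation}\label{growth}
|V(t,x)|\le\mu(t)\la x\ra^2,\qquad|\nabla V(t,x)|\le\mu(t)\la x\ra .
\end{equation}

We denote the Taylor remainder of a function $F$ at $z$ by
\[
R_zF(w)=F(z+w)-F(z)-\nabla F(z)\cdot w .
\]

\begin{lemma}\label{taylor}
Let $F\in C^\infty(\rdd)$ be real with $[F]\le1$, and let $\Psi\in\cS(\rdd)$. Then for every $z\in\rdd$
\[
\|\Psi\,R_zF\|_{H^{d+1}}+\|\Psi\,(e^{iR_zF}-1)\|_{H^{d+1}}\le C_\Psi[F],
\]
where $C_\Psi$ is bounded when $\Psi$ ranges in a bounded subset of $\cS(\rdd)$.
\end{lemma}

\begin{proof}
Write $R=R_zF$, and let $a$ be either $R$ or $e^{iR}-1$. For $0\le k\le d+1$, $|D^ka|$ is dominated by a sum of products $|D^{k_1}R|\cdots|D^{k_m}R|$ with $1\le m\le d+1$ and $\sum k_i\le d+1$. A factor with $k_i\le1$ is at most $[F]\la w\ra^2$. The other factors, if any, equal $|D^{k_i}F(z+w)|$, and the corresponding numbers $k_i-2$ have sum at most $d-1$. Thus \eqref{prod} gives $\|\la w\ra^{-2d-2}D^ka\|_{ul}\le C[F]$. The claim follows from the Leibniz rule and the rapid decay of the derivatives of $\Psi$.
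\end{proof}

\subsection{An inequality in phase space}
For $f\in L^2(\rd)$ and $(q,p)\in\rdd$ we set
\[
f_{(q,p)}(y')=e^{-ip\cdot y'}f(q+y').
\]

\begin{proposition}\label{phase}
Let $\Gamma,\Gamma'$ be diffeomorphisms of $\rdd$ whose Jacobians are at least $1/2$ in modulus. Let $b_z(x',y')$ be a measurable function such that $\|\la x'\ra^d\la y'\ra^d\,b_z\|_{H^{d+1}(\rdd)}\le M$ for all $z\in\rdd$. Then for $f,h\in L^2(\rd)$
\[
\int_{\rdd}\Big|\iint b_z(x',y')\,f_{\Gamma(z)}(y')\,\overline{h_{\Gamma'(z)}(x')}\,dx'dy'\Big|\,dz\le CM\|f\|\,\|h\|.
\]
\end{proposition}

\begin{proof}
Put $\Lambda_f(q,p)=\|\la\cdot\ra^{-d}f_{(q,p)}\|_{H^{-(d+1)/2}(\rd)}$. With $\mathcal F$ the unitary Fourier transform,
\[
\Lambda_f(q,p)^2=\int\la\eta-p\ra^{-d-1}\big|\mathcal F\big(\la\cdot\ra^{-d}f(q+\cdot)\big)(\eta)\big|^2d\eta .
\]
Integrating in $p$, using Plancherel's theorem and then integrating in $q$, we find $\|\Lambda_f\|_{L^2(\rdd)}=C\|f\|$. Since $\la\xi\ra\la\eta\ra\le\la(\xi,\eta)\ra^2$, the $H^{-d-1}(\rdd)$ norm of a tensor product is at most the product of the $H^{-(d+1)/2}(\rd)$ norms of its factors. By the duality of $H^{d+1}$ and $H^{-d-1}$, the inner integral in the statement is therefore bounded by $M\Lambda_f(\Gamma(z))\Lambda_h(\Gamma'(z))$. Now apply the Cauchy--Schwarz inequality in $z$ and change variables.
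\end{proof}

\subsection{The propagator}
The next result is standard. By a solution we mean a weakly continuous $L^2$-valued function of time which satisfies the equation in the sense of distributions.

\begin{proposition}\label{prop}
Suppose that Assumption {\rm(B)} holds. If $G\in L^\infty([s,t];L^2)$ and $u$ solves $i\hbar\partial_\tau u=H(\tau)u+G$ on $[s,t]$, then
\begin{equation}\label{energy}
\big|\,\|u(t)\|-\|u(s)\|\,\big|\le\hbar^{-1}\int_s^t\|G(\tau)\|\,d\tau .
\end{equation}
For each $f\in L^2$, equation \eqref{schr} has a unique solution $U(\cdot,s)f$ equal to $f$ at time $s$. It belongs to $C(\R;L^2)$, the operators $U(t,s)$ are unitary, and $U(t,\tau)U(\tau,s)=U(t,s)$.
\end{proposition}

\begin{proof}
Let $P_nf=\chi(\cdot/n)(\rho_n*f)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. Then $\|P_n\|\le1$ and $P_n\to I$ strongly. The commutators $[P_n,\Delta]$ are bounded uniformly in $n$, because $\|\nabla\rho_n\|_{L^1}=Cn$. The kernel of $[P_n,V]$ is $\chi(x/n)\rho_n(x-y)(V(\tau,y)-V(\tau,x))$, which by \eqref{growth} is at most $C\mu(\tau)\rho_n(x-y)$ in modulus. Hence $\|[P_n,H(\tau)]\|\le C(1+\mu(\tau))$. These commutators tend to $0$ on $C_c^\infty$, and therefore strongly. Now $P_nu$ is absolutely continuous in $L^2$, and $\la HP_nu,P_nu\ra$ is real because $P_nu(\tau)\in C_c^\infty$. Thus
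\[
\hbar\,\Big|\frac{d}{d\tau}\|P_nu\|\Big|\le\|[P_n,H]u\|+\|G\|,
\]
and \eqref{energy} follows by dominated convergence.

For existence, replace $V$ by $V\mathbf 1_{\{|x|\le n\}}$, whose supremum in $x$ is locally integrable in time. The Dyson series gives solutions $u_n$ with $u_n(s)=f$ and $\|u_n(t)\|=\|f\|$. For $\varphi\in C_c^\infty$ the functions $\la u_n(t),\varphi\ra$ are equicontinuous by \eqref{growth}. So a subsequence of $u_n$ converges weakly, for every $t$, to a solution of \eqref{schr}. By \eqref{energy} solutions are unique and have constant norm, which gives the remaining assertions.
\end{proof}

\section{Short time analysis of the classical paths}

\subsection{Reduction to unit time}
Let $0<\tau=t-s\le1$, put $r=\sqrt{\hbar\tau}\le 1$, and define
\[
W(\theta,x)=\tau^2r^{-2}\,V(s+\tau\theta,rx),\qquad0\le\theta\le1 .
\]
By \eqref{dil}, for almost every $\theta$,
\begin{equation}\label{small}
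[W(\theta,\cdot)]\le\eps:=K\tau^2 .
\end{equation}
A function $u$ solves \eqref{schr} exactly when $\tilde u(\theta,x)=u(s+\tau\theta,rx)$ solves
\begin{equation}\label{schr1}
i\partial_\theta\tilde u=-\tfrac12\Delta\tilde u+W\tilde u .
\end{equation}
Likewise $\gamma(s+\tau\theta)=rq(\theta)$ is a classical path for $V$ exactly when $q$ is one for $W$, and the action of $\gamma$ is $\hbar$ times that of $q$. Consequently the unitary dilation $f\mapsto r^{d/2}f(r\,\cdot)$ conjugates $U(t,s)$ to the propagator $U$ of \eqref{schr1} from time $0$ to time $1$. It conjugates $E^{(0)}(t,s)$ to
\[
Ef(x)=c\int e^{iS(x,y)}f(y)\,dy,\qquad c=(2\pi i)^{-d/2},
\]
where $S(x,y)$ now denotes the action for $W$ on $[0,1]$. The parameters $\hbar,s,t$ have disappeared.

In what follows $W$ is any potential satisfying Assumption (B) on $[0,1]$ with constant $\eps\le\eps_0$. The number $\eps_0\in(0,1]$ depends only on $d$ and will be decreased finitely many times. We call $W$ \emph{smooth} if, in addition, $W(\theta,\cdot)\in C^\infty$ and each $D^kW$ with $k\ge2$ is bounded on $[0,1]\times\rd$. No estimate will depend on these additional bounds.

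\subsection{Regularity of the paths and of the action}
We write $z=(x,y)$.

\begin{proposition}\label{paths}
For each $z\in\rdd$ there is a unique classical path $q(\cdot,z)$ with $q(0,z)=y$ and $q(1,z)=x$. It minimizes the action among the $C^1$ paths with these end points. If $W$ is smooth, and $p=\partial_\theta q$, then the following hold.
\begin{enumerate}
\item[(a)] For $0\le\theta\le1$ the map $\Gamma_\theta(z)=(q(\theta,z),p(\theta,z))$ is a bi-Lipschitz diffeomorphism of $\rdd$, and $\big||\det D\Gamma_\theta|-1\big|\le C\eps\le1/2$.
\item[(b)] $S$ is smooth, $\nabla_xS=p(1,z)$ and $\nabla_yS=-p(0,z)$.
\item[(c)] The function $\phi(z)=S(z)-\frac12|x-y|^2$ satisfies $[\phi]\le C\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k(\theta,\sigma)=\min(\theta,\sigma)-\theta\sigma\in[0,1/4]$. The boundary value problem is equivalent to
\begin{equation}\label{green}
q(\theta)=y+\theta(x-y)+\int_0^1k(\theta,\sigma)\nabla W(\sigma,q(\sigma))\,d\sigma .
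\end{equation}
The right-hand side is a contraction of $C([0,1];\rd)$, so there is a unique solution. If $v\in C^1$ vanishes at $0$ and $1$, replacing $q$ by $q+v$ changes the action by
\[
\int_0^1\big(\tfrac12|\dot v|^2-R_{q}W(\theta,\cdot)(v)\big)\,d\theta\ge\tfrac12\int_0^1\big(|\dot v|^2-\eps|v|^2\big)\,d\theta\ge0 .
\]

Now let $W$ be smooth. By \eqref{green} and the implicit function theorem, $z\mapsto q(\cdot,z)$ is smooth with values in $C^1([0,1];\rd)$. If $\partial$ is a first derivative in $z$, then
\[
\partial S=\int_0^1(\dot q\cdot\partial\dot q+\ddot q\cdot\partial q)\,d\theta=p(1,z)\cdot\partial x-p(0,z)\cdot\partial y,
\]
which is (b).

Put $A_\theta z=(y+\theta(x-y),\,x-y)$. This linear map has determinant $\pm1$, and it is bounded together with its inverse, uniformly in $\theta$. Define
\[
N_j(z)=\int_0^1\big|D_z^{j+1}\big(\nabla W(\sigma,q(\sigma,z))\big)\big|\,d\sigma<\infty .
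\]
Since $|k|,|\partial_\theta k|\le1$, equation \eqref{green} gives
\begin{equation}\label{N}
|D^{j+1}(\Gamma_\theta-A_\theta)|\le2N_j,\qquad 0\le\theta\le1,\quad j\ge0.
\end{equation}
By (b), the components of $\nabla\phi$ are, up to sign, components of $\Gamma_1-A_1$ and $\Gamma_0-A_0$. So (c) will follow from
\begin{equation}\label{claim}
\|N_j\|_{(j)}\le C\eps,\qquad0\le j\le d-1 .
\end{equation}

The chain rule and \eqref{N} give $N_0\le C\eps(1+N_0)$, which proves \eqref{claim} for $j=0$. Hence $A_\theta^{-1}\Gamma_\theta$ differs from the identity by a map with Lipschitz constant at most $C\eps$, and (a) follows. In particular $\Gamma_\theta$ maps each unit ball injectively into a ball of radius $C$, with Jacobian at least $1/2$ in modulus. Changing variables, we get for every function $F$ on $\rd$
\begin{equation}\label{comp}
\|F(q(\theta,\cdot))\|_{(m)}\le C\|F\|_{(m)},\qquad m\ge0 .
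\end{equation}

Let $1\le j\le d-1$ and assume \eqref{claim} for smaller indices. By the chain rule, $D^{j+1}_z(\nabla W(\sigma,q))$ is a sum of terms
\[
D^{m+2}W(\sigma,q)\,(D^{j_0+1}q,\dots,D^{j_m+1}q),\qquad m+j_0+\dots+j_m=j .
\]
Separating the term with $m=0$ and using \eqref{N}, we obtain pointwise in $z$
\[
N_j\le C\eps N_j+C\sum_{\substack{m\ge1\\ m+j_0+\dots+j_m=j}}\Big(\int_0^1|D^{m+2}W(\sigma,q(\sigma,z))|\,d\sigma\Big)\prod_{i=0}^m(1+N_{j_i}).
\]
The first term on the right is absorbed on the left. In the sum, the integral has norm $\|\cdot\|_{(m)}$ at most $C\eps$ by \eqref{small} and \eqref{comp}, while $\|1+N_{j_i}\|_{(j_i)}\le C$ because $j_i<j$. Thus \eqref{prod} gives \eqref{claim}.
\end{proof}

\section{Expansion of the parametrix and proof of Theorem \ref{main}}

We keep the notation of Section 3. The theorem rests on the following estimate for one step.

\begin{proposition}\label{step}
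The operator $E$ extends to a bounded operator on $L^2(\rd)$, and $\|E-U\|\le C\eps$.
\end{proposition}

\begin{proof}
It is enough to show that
\begin{equation}\label{goal}
|\la Ef-Uf,h\ra|\le C\eps\|f\|\,\|h\|,\qquad f,h\in\cS(\rd).
\end{equation}

\smallskip
\noindent{\it First step: reduction to smooth potentials.}
The potentials $W_n(\theta,\cdot)=W(\theta,\cdot)*\rho_n$ are smooth and satisfy \eqref{small}. Since $\rho$ is even, $|W_n-W|\le\eps n^{-2}$. The corresponding actions satisfy $|S_n-S|\le\eps n^{-2}$, because they are minima over the same set of paths. Hence $\la E_nf,h\ra\to\la Ef,h\ra$. Also $\|U_n-U\|\le\eps n^{-2}$, by \eqref{energy} applied to the difference of two solutions. We may therefore assume that $W$ is smooth.

\smallskip
\noindent{\it Second step: comparison of $U$ with a superposition of Gaussians.}
Let $g(x)=\pi^{-d/4}e^{-|x|^2/2}$ and $g_\theta=e^{i\theta\Delta/2}g$. Let $S_\theta(z)$ be the action of $q(\cdot,z)$ on $[0,\theta]$. With $(q,p)=\Gamma_\theta(z)$, define
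\[
\psi_z(\theta,X)=e^{iS_\theta(z)+ip\cdot(X-q)}\,g_\theta(X-q),\qquad X\in\rd .
\]
The equations $\dot q=p$, $\dot p=-\nabla W(\theta,q)$, $\partial_\theta S_\theta=\frac12|p|^2-W(\theta,q)$ and $i\partial_\theta g_\theta=-\frac12\Delta g_\theta$ give
\[
(i\partial_\theta+\tfrac12\Delta)\psi_z=\big(W(\theta,q)+\nabla W(\theta,q)\cdot(X-q)\big)\psi_z .
\]
In other words,
\begin{equation}\label{packet}
(i\partial_\theta+\tfrac12\Delta-W)\psi_z=-r_{\theta,z}(X-q)\,\psi_z,\qquad r_{\theta,z}:=R_qW(\theta,\cdot).
\end{equation}
Put $J(z)=|\det D\Gamma_0(z)|$ and
\[
u(\theta)=(2\pi)^{-d}\int_{\rdd}J(z)\,\la f,\psi_z(0)\ra\,\psi_z(\theta)\,dz .
\]
The coefficient $\la f,\psi_z(0)\ra$ decays rapidly in $\Gamma_0(z)$, hence in $z$, and the right-hand side of \eqref{packet} is bounded in $L^2$. Thus $u\in C([0,1];L^2)$, and $G=(i\partial_\theta+\frac12\Delta-W)u$ is obtained by integrating \eqref{packet} in $z$. Moreover $u(0)=f$: after the change of variables $(q,p)=\Gamma_0(z)$ this is Fourier inversion in $p$, followed by $\int|g(X-q)|^2dq=1$.

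For an amplitude $a_z(w)$, where $w=(x',y')\in\rdd$, define
\[
B_\theta(a)=(2\pi)^{-d}\int e^{iS_\theta(z)}\int a_z(w)\,g_\theta(x')\overline{g(y')}\;f_{\Gamma_0(z)}(y')\,\overline{h_{\Gamma_\theta(z)}(x')}\,dw\,dz .
\]
The functions $\Psi_\theta(w)=\la x'\ra^d\la y'\ra^dg_\theta(x')\overline{g(y')}$, $0\le\theta\le1$, form a bounded subset of $\cS(\rdd)$. By Propositions \ref{phase} and \ref{paths}(a),
\begin{equation}\label{B}
|B_\theta(a)|\le C\sup_z\|\Psi_\theta\,a_z\|_{H^{d+1}}\,\|f\|\,\|h\| .
\end{equation}
From the definitions and \eqref{packet} we have
\[
\la u(1),h\ra=B_1\big(J(z)\big),\qquad\la G(\theta),h\ra=-B_\theta\big(J(z)\,r_{\theta,z}(x')\big).
\]
Apply Lemma \ref{taylor} to $W(\theta,\cdot)$, regarded as a function on $\rdd$ independent of the last $d$ variables. Together with \eqref{B} this gives $\|G(\theta)\|\le C\eps\|f\|$. We now use \eqref{energy} for the difference of $u$ and the solution of \eqref{schr1} with datum $f$, and obtain
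\begin{equation}\label{first}
\|u(1)-Uf\|\le C\eps\|f\| .
\end{equation}

\smallskip
\noindent{\it Third step: comparison of $E$ with the same superposition.}
Since $g_1(x')=c\int e^{i|x'-y'|^2/2}g(y')\,dy'$, we have
\begin{equation}\label{one}
\int_{\rdd}\bar c\,e^{-i|x'-y'|^2/2}\,g_1(x')\overline{g(y')}\,dw=\|g_1\|^2=1 .
\end{equation}
On the other hand, for every fixed $w$, translation invariance gives
\begin{equation}\label{transl}
\la Ef,h\ra=c\int_{\rdd}e^{iS(z+w)}f(y+y')\,\overline{h(x+x')}\,dz ,
\end{equation}
and by Proposition \ref{paths}(b)
\[
S(z+w)=S(z)+p(1,z)\cdot x'-p(0,z)\cdot y'+\tfrac12|x'-y'|^2+R_z\phi(w).
\]
Multiply \eqref{transl} by the integrand of \eqref{one} and integrate in $w$. All the integrals converge absolutely, the two quadratic phases cancel, and $|c|^2=(2\pi)^{-d}$. Since $\Gamma_0(z)=(y,p(0,z))$ and $\Gamma_1(z)=(x,p(1,z))$, the result is the exact formula
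\[
\la Ef,h\ra=B_1\big(e^{iR_z\phi}\big).
\]
Consequently
\[
\la Ef-u(1),h\ra=B_1\big(e^{iR_z\phi}-1\big)+B_1\big(1-J(z)\big).
\]
By Proposition \ref{paths} we have $[\phi]\le C\eps$ and $|1-J|\le C\eps$. Lemma \ref{taylor} and \eqref{B} then bound both terms by $C\eps\|f\|\,\|h\|$. With \eqref{first}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only Assumption (B). Choose $0<\delta\le1$ with $K\delta^2\le\eps_0$, and let $0<t-s\le\delta$. By the dilation of Section 3.1 and Propositions \ref{paths} and \ref{step}, the classical path exists and is unique, $E^{(0)}(t,s)$ is bounded on $L^2$, and
\[
\|E^{(0)}(t,s)-U(t,s)\|\le CK(t-s)^2,\qquad0<\hbar\le1 .
\]
Now let $0<t-s\le T$ and $\omega(\Omega)\le\delta$. Write each factor of $E^{(0)}(\Omega,t,s)$ as the unitary operator $U(t_j,t_{j-1})$ plus an error, and expand the product. The term containing no error is $U(t,s)$. Hence
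\begin{align*}
\|E^{(0)}(\Omega,t,s)-U(t,s)\|&\le\prod_{j=1}^L\big(1+CK(t_j-t_{j-1})^2\big)-1\\
&\le e^{CK\omega(\Omega)(t-s)}-1\le CKe^{CK\delta T}\,\omega(\Omega)(t-s).\qedhere
\end{align*}
\end{proof}

\end{document}
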